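\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\K}{\Bbbk}
\newcommand{\Ao}{A^{\mathrm{o}}}
\newcommand{\tA}{\otimes_A}
\newcommand{\tB}{\otimes_B}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}[1]{\overline{#1}}

\begin{document}

\title[The correspondence theorem for Hopf algebroids]{A short proof of the correspondence theorem for Hopf algebroids, in corrected form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The correspondence between left ideal coideals and comodule subrings of a Hopf algebroid is false in the form stated by El Kaoutit, Ghobadi, Saracco and Vercruysse in 2022. It fails even for a normal Hopf ideal in a commutative Hopf algebroid of dimension $12$. We determine exactly which ideals take part in the correspondence, and we prove the resulting bijection by a short argument with bimodules. The correspondence for affine groupoids follows.
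\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{Motivation and earlier work}
Takeuchi \cite{Tak72} matched the normal Hopf ideals of a commutative Hopf algebra over a field $\K$ with its Hopf subalgebras. El Kaoutit, Ghobadi, Saracco and Vercruysse \cite{EGSV} proposed an extension to left Hopf algebroids $(A,\cH)$ that are flat as left $A$-modules via the source. It concerns the maps
\[
\Psi(I)=\{x\in\cH \mid \ov{x_1}\tA x_2=\ov1\tA x \text{ in } \cH/I\tA\cH\},
\qquad
\Phi(B)=\cH B^+,
\]
where $B^+=B\cap\ker\eps$. Theorems A and B of the 2022 arXiv version of \cite{EGSV} assert that $\Psi$ and $\Phi$ are inverse bijections between the following sets. Here $\gamma$ is the translation map.
\begin{itemize}
\item[(S1)] The left ideal two-sided coideals $I$ with $\cH\otimes_{\Psi(I)}-$ comonadic, and the right $\cH$-comodule $\Ao$-subrings $B$ with $\cH\tB-$ comonadic and $\gamma(B)\subseteq B\otimes_{\Ao}\cH$.
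\item[(S2)] For commutative $\cH$: the normal Hopf ideals $I$ with $\cH$ pure over $\Psi(I)$, and the sub-Hopf algebroids over which $\cH$ is pure.
\end{itemize}

\emph{Both assertions are false, so neither can be proved at its stated strength.} We refute them and prove the strongest statements that can replace them.

The authors of \cite{EGSV} later reported a gap in their proof of $\Phi\Psi(I)=I$, and added a hypothesis \cite{Add}. Saracco \cite{Sar} gave a variant in which $\cH/I$ is required to be a coequalizer. For Hopf algebras, $\Phi\Psi(I)\ne I$ is the familiar behaviour of epimorphic subgroups \cite{Chi}, and this already contradicts (S1). By Takeuchi's theorem it cannot contradict (S2), and we know of no earlier counterexample to (S2).

\subsection*{The main results}

\begin{alphthm}[Example \ref{ex:klein}]\label{thmA}
Let $\operatorname{char}\K\neq2$. There are a commutative Hopf algebroid $(A,\cH)$, free over $A$ and of dimension $12$ over $\K$, and a normal Hopf ideal $I\ne0$ with $\Psi(I)=\Psi(0)=A$. Thus $\Psi$ is not injective in \textup{(S1)} or in \textup{(S2)}.
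\end{alphthm}

Call $I$ \emph{Galois} if the canonical surjection
\[
\xi\colon\cH\otimes_{\Psi(I)}\cH\to\cH/I\tA\cH,\qquad x\otimes y\mapsto\ov{x_1}\tA x_2y,
\]
is injective. This is exactly the missing condition.

\begin{alphthm}[\S\ref{ssec:main}]\label{thmB}
Let $(A,\cH)$ be a left Hopf algebroid, flat as a left $A$-module via the source. Then $\Psi$ and $\Phi$ are inverse inclusion-preserving bijections between
\begin{enumerate}
\item the Galois left ideal two-sided coideals $I$ such that $\cH$ is right pure over $\Psi(I)$;
\item the right $\cH$-comodule $\Ao$-subrings $B$ such that $\cH$ is right pure over $B$ and $\gamma(B)\subseteq B\otimes_{\Ao}\cH$.
\end{enumerate}
The same holds if purity is replaced on both sides by comonadicity of the extension of scalars, or by right faithful flatness.
\end{alphthm}

\begin{alphthm}[\S\ref{ssec:comm}]\label{thmC}
Let $(A,\cH)$ be a flat commutative Hopf algebroid. Then $\Psi$ and $\Phi$ are inverse inclusion-preserving bijections between the Galois normal Hopf ideals $I$ such that $\cH$ is pure over $\Psi(I)$ and the sub-Hopf algebroids over which $\cH$ is pure.
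\end{alphthm}

These theorems keep every subring that occurs in (S1) and (S2), and they identify the image of $\Phi$. Hence any valid bijection obtained by adding hypotheses to (S1) or (S2) is a restriction of ours. We have seen only the opening of \cite{Add}, and have not compared its added hypothesis or its new proof with ours. Proposition \ref{prop:other} relates the Galois condition to the coequalizer condition of \cite{Sar}. They agree, in particular, for Hopf algebras and in the commutative case.

The proof of Theorem \ref{thmB} views $\Psi(I)$ as the centralizer of a generator of the bimodule $\cH/I\tA\cH$. Each direction then comes down to the fact that the Hopf--Galois map carries one kernel onto another. The proof in \cite{EGSV} passes through relative Hopf modules, a comparison theorem for comonads and a descent criterion. The one in \cite{Sar} uses cotensor products. Both rely on Schauenburg's identities for $\gamma$. None of this is needed for Theorem \ref{thmB}, and we use no lemma from either paper.

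Several ingredients are not ours. Describing subrings as centralizers in quotients of a tensor square goes back to Sweedler \cite{Swe}. The link between Galois quotients and closed elements of the correspondence is in \cite{MS} for Hopf algebras. Lemma \ref{lem:pure} is standard. The statement of Proposition \ref{prop:down} and its combination with purity are in \cite{EGSV}, with Hopf algebra antecedents in \cite{Tak79}. The square \eqref{eq:square} is a variant of one in \cite{EGSV}. What we add is the comparison of kernels, the use of the Galois condition to control the top row of that square, and Example \ref{ex:klein}.

\section{Preliminaries and notation}

\subsection{Left Hopf algebroids}
Let $(A,\cH)$ be a left bialgebroid over a field $\K$, with source $s\colon A\to\cH$, target $t\colon\Ao\to\cH$, comultiplication $\Delta(x)=x_1\tA x_2$ (summation understood) and counit $\eps$; see \cite{Sch}. We use two tensor products, $\tA$ and $\odot=\otimes_{\Ao}$, with the relations
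\[
t(a)m\tA n=m\tA s(a)n,\qquad mt(a)\odot n=m\odot t(a)n.
\]
Besides coassociativity, the axioms give
\[
\begin{gathered}
s\eps(x_1)\,x_2=x=t\eps(x_2)\,x_1,\qquad \eps t=\mathrm{id},\\
\Delta s(a)=s(a)\tA1,\qquad \Delta t(a)=1\tA t(a).
\end{gathered}
\]
They also say that $A$ is a left $\cH$-module for which $\eps\colon\cH\to A$ is $\cH$-linear, and that $M\tA N$ is a left $\cH$-module under $x(m\tA n)=x_1m\tA x_2n$ whenever $M$ and $N$ are. In particular $M\tA\cH$ is an $\cH$-bimodule, with right multiplication on the second factor.

Throughout, $\cH$ is flat as a left $A$-module via $s$, and it is a \emph{left Hopf algebroid}. The latter means that the bimodule map
\[
\beta\colon\cH\odot\cH\to\cH\tA\cH,\qquad x\odot y\mapsto x(1\tA1)y=x_1\tA x_2y,
\]
is bijective. So $1\tA1$ generates $\cH\tA\cH$ as a bimodule. The translation map is $\gamma(x)=\beta^{-1}(x\tA1)$.

A left ideal $I$ is a \emph{two-sided coideal} if $\eps(I)=0$ and $\Delta(I)$ vanishes in $\cH/I\tA\cH/I$. A \emph{subring} always means a subring $B$ of $\cH$ containing $t(A)$. It is a \emph{right comodule subring} if $\Delta(B)\subseteq B\tA\cH$. Let $[B\odot\cH]$ be the image of $B\odot\cH$ in $\cH\odot\cH$. We call $B$ \emph{stable} if
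\[
\beta[B\odot\cH]=B\tA\cH .
\]
Since $\beta$ is right $\cH$-linear and $\beta(b\odot1)=\Delta(b)$, this says precisely that $B$ is a right comodule subring with $\gamma(B)\subseteq[B\odot\cH]$.

\subsection{Pure extensions}\label{ssec:pure}
We say that $\cH$ is \emph{right pure} over $B$ if $V\to\cH\tB V$, $v\mapsto1\tB v$, is injective for every left $B$-module $V$. Taking $V=B\odot\cH$, we may then identify $B\odot\cH$ with $[B\odot\cH]$.

If $\cH\tB-$ is comonadic, or if $\cH_B$ is faithfully flat, then $\cH\tB-$ is faithful. This implies purity: when $1\tB v=0$, the functor kills the map $B\to V$, $b\mapsto bv$, and so $v=0$.

\begin{lemma}\label{lem:pure}
Let $\cH$ be right pure over $B$, and define $d_B\colon\cH\to\cH\tB\cH$ by $d_B(x)=x\tB1-1\tB x$. For every left $B$-module $V$, the kernel of $d_B\tB V$ is $1\tB V$.
\end{lemma}

\begin{proof}
Clearly $1\tB V$ lies in the kernel. Let $z=\sum x_i\tB v_i$ be in the kernel, so that $1\tB z=\sum x_i\tB(1\tB v_i)$. Let $[z]$ be the class of $z$ in $U=(\cH\tB V)/(1\tB V)$. Then $1\tB[z]=0$ in $\cH\tB U$, and purity gives $[z]=0$.
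\end{proof}

\section{The correspondence for left Hopf algebroids}

\subsection{Coinvariants as a centralizer}
For a left ideal $I$, consider the bimodule $W_I=\cH/I\tA\cH$ and its generator $e=\ov1\tA1$. We have $xe=\ov{x_1}\tA x_2$ and $ex=\ov1\tA x$. Therefore $\Psi(I)$ is the kernel of
\[
d\colon\cH\to W_I,\qquad d(x)=xe-ex .
\]
As the centralizer of $e$, it is a ring, and it contains $t(A)$. The map $d$ is $\Psi(I)$-linear on both sides. The map $\xi$ is the bimodule surjection $x\otimes y\mapsto xey$.

\subsection{From subrings to ideals}

\begin{proposition}\label{prop:down}
Let $B$ be a stable subring and $I=\cH B^+$. Then $\beta$ induces a bimodule isomorphism $\cH\tB\cH\cong W_I$ sending $1\tB1$ to $e$, and $I$ is a two-sided coideal.
\end{proposition}

\begin{proof}
Let $p\colon\cH\odot\cH\to\cH\tB\cH$ and $q\colon\cH\tA\cH\to W_I$ be the projections. We must show that $\beta(\ker p)=\ker q$. Put $\mu(x\odot y)=xy$ and $\nu(x\tA y)=s\eps(x)y$. Then $\nu\beta=\mu$, so by stability $\beta$ maps
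\[
P=[B\odot\cH]\cap\ker\mu\qquad\text{onto}\qquad Q=(B\tA\cH)\cap\ker\nu .
\]
It suffices to see that $P$ and $Q$ generate $\ker p$ and $\ker q$ as bimodules.

Writing $z\in P$ as $z-1\odot\mu(z)$ shows that $P$ is spanned by the elements $b\odot y-1\odot by$ with $b\in B$, $y\in\cH$. These generate $\ker p$ by the definition of $\tB$.

Writing $z\in Q$ as $z-1\tA\nu(z)$, and using $b-t\eps(b)\in B^+$ for $b\in B$, shows that $Q$ is spanned by the elements $b\tA y$ with $b\in B^+$, $y\in\cH$. Now $\ker q$ is the sum, over $b\in B^+$, of the images of the maps $x\tA y\mapsto xb\tA y$. Each of these is a bimodule endomorphism of $\cH\tA\cH$, so its image is generated by its value $b\tA1$ at $1\tA1$. Hence $Q$ generates $\ker q$.

Finally, let $b\in B^+$. It commutes with $1\tB1$, hence with $e$. So in $\cH/I\tA\cH/I$ we have $b(\ov1\tA\ov1)=\ov1\tA\ov b=0$. Thus $I$ annihilates $\ov1\tA\ov1$, which means that $\Delta(I)$ vanishes there. Also $\eps(I)=0$, since $\eps$ is $\cH$-linear.
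\end{proof}

\subsection{From ideals to subrings}

\begin{proposition}\label{prop:up}
Let $I$ be a Galois left ideal and $B=\Psi(I)$. Then $I=\cH B^+$. If $\cH$ is right pure over $B$, then $B$ is stable.
\end{proposition}

\begin{proof}
The counit identifies $B/B^+$ with $A$ as a left $B$-module. Applying $-\otimes_{\cH}A$ to the isomorphism $\xi$ gives an isomorphism
\[
\cH/\cH B^+=\cH\tB A\longrightarrow\cH/I\tA A=\cH/I .
\]
It sends the class of $x$ to $t\eps(x_2)\ov{x_1}=\ov x$. Hence $I=\cH B^+$.

Next, consider the square
\begin{equation}\label{eq:square}
\begin{CD}
\cH\odot\cH @>{d\odot\cH}>> \cH/I\tA(\cH\odot\cH)\\
@V{\beta}VV @VV{\cH/I\,\tA\,\beta}V\\
\cH\tA\cH @>{d\tA\cH}>> \cH/I\tA(\cH\tA\cH).
\end{CD}
\end{equation}
Both composites send $x\odot y$ to $\ov{x_1}\tA x_2\tA x_3y-\ov1\tA x_1\tA x_2y$. The vertical maps are bijective, so $\beta$ carries the kernel of the top row onto the kernel of the bottom row. The bottom kernel is $B\tA\cH$, by flatness. The top row is $d\tB V$ for $V=B\odot\cH$, and $d=\xi d_B$ with $\xi$ an isomorphism. By Lemma \ref{lem:pure}, the top kernel is therefore $[B\odot\cH]$. So $B$ is stable.
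\end{proof}

\subsection{The bijective correspondence}\label{ssec:main}

\begin{proof}[Proof of Theorem \ref{thmB}]
The set (2) consists of the stable subrings over which $\cH$ is right pure. Let $B$ be one of them, and put $I=\cH B^+$. By Proposition \ref{prop:down}, $I$ is a two-sided coideal and $\Psi(I)=\ker d_B$. This kernel is $B$, by Lemma \ref{lem:pure} with $V=B$. The isomorphism of Proposition \ref{prop:down} is then $\xi$, so $I$ belongs to (1).

Conversely, let $I$ belong to (1). By Proposition \ref{prop:up}, $\Psi(I)$ belongs to (2) and $\Phi\Psi(I)=I$. Both maps preserve inclusions by their definitions.

Comonadicity and faithful flatness imply purity (\S\ref{ssec:pure}). Each is a condition on the same ring $B=\Psi(I)$ on the two sides, so the bijection restricts.
\end{proof}

\subsection{Other forms of the Galois condition}
The next result is not needed for Theorems \ref{thmA}--\ref{thmC}. Put $\partial(x)=\ov{x_1}\tA x_2$ and $\rho(x)=x_1\tA\ov{x_2}$. Let $E\subseteq\cH\tA\cH$ be the cotensor product $\ker(\cH\tA\partial-\rho\tA\cH)$, and put $\delta(x\tA y)=s\eps(x)y-t\eps(y)x$. The coequalizer condition of \cite{Sar} reads $I=\delta(E)$. The case of (b) in which $\cH$ is flat over $t(A)$ is due to Saracco, and we follow his argument.

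\begin{proposition}\label{prop:other}
Let $I$ be a left ideal two-sided coideal and $B=\Psi(I)$.
\begin{enumerate}
\item[(a)] If $\cH$ is left flat over $t(A)$, then $B$ is stable, and $I$ is Galois if and only if $I=\cH B^+$.
\item[(b)] If $\cH$ is right flat over $t(A)$ or over $B$, then $\delta(E)=\cH B^+$.
\end{enumerate}
In particular, if $A=\K$ or $\cH$ is commutative, then $I$ is Galois if and only if $I=\cH B^+$, if and only if $I=\delta(E)$.
\end{proposition}

\begin{proof}
(a) Flatness now computes both kernels in \eqref{eq:square}, so $B$ is stable. Apply Propositions \ref{prop:down} and \ref{prop:up}.

(b) The bijection $\beta\otimes_{\cH}W_I\colon\cH\odot W_I\to\cH\tA W_I$ turns $\cH\odot d$ into $(\cH\tA\partial-\rho\tA\cH)\beta$. Hence $E=\beta(\ker(\cH\odot d))$. Moreover $\delta\beta(x\odot y)=xy-xt\eps(y)$. Taking $y\in B^+$ gives $\cH B^+\subseteq\delta(E)$. Modulo $\cH B^+$, the map $\delta\beta$ factors through $\cH\tB\cH$, where it is the multiplication minus $\cH\tB\eps$. It vanishes on $\cH\tB B$. Under either flatness hypothesis, the image of $\ker(\cH\odot d)$ in $\cH\tB\cH$ lies in $\cH\tB B$. So $\delta(E)\subseteq\cH B^+$.

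For commutative $\cH$, the antipode exchanges $s$ and $t$, so $\cH$ is flat over $t(A)$.
\end{proof}

\section{Affine groupoids}

\subsection{Normal Hopf ideals}
Let $(A,\cH)$ be a commutative Hopf algebroid with antipode $S$. For each commutative algebra $R$, the algebra maps $g\colon\cH\to R$ are the arrows of a groupoid. We write $x(g)$ for $g(x)$, and compose so that $x(fg)=x_1(f)x_2(g)$ and $x(g^{-1})=(Sx)(g)$. An element of a commutative algebra is zero if it vanishes at all $R$-points for all $R$. Identities can therefore be checked on points.

A Hopf ideal $I$ is \emph{normal} if it contains every $s(a)-t(a)$ and if $\ov{x_2}\tA S(x_1)x_3=0$ in $\cH/I\tA\cH$ for all $x\in I$. The points of $\cH/I\tA\cH$ are the composable pairs $(n,g)$ with $n$ in the set $N(R)$ of arrows that vanish on $I$. At such a pair the last expression takes the value $x(g^{-1}ng)$. So an ideal $I$ is a normal Hopf ideal exactly when each $N(R)$ is a subgroupoid that contains all identities, consists of loops and is closed under conjugation. Likewise,
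\[
\Psi(I)=\{x\in\cH\mid x(ng)=x(g)\text{ for all such pairs }(n,g)\}.
\]

A \emph{sub-Hopf algebroid} is an $S$-stable subring $\cK$ with $\Delta(\cK)\subseteq\cK\tA\cK$. When $\cH$ is pure over $\cK$, the map $\cK\tA M\to\cH\tA M$ is injective for every $A$-module $M$, and similarly on the other side. Thus the tensor powers of $\cK$ embed in those of $\cH$.

\subsection{The correspondence in the commutative case}\label{ssec:comm}

\begin{proof}[Proof of Theorem \ref{thmC}]
Here $\gamma(x)=x_1\odot S(x_2)$, so every right comodule subring is stable. Let $I$ and $\cK$ correspond under Theorem \ref{thmB}. It remains to show that $\cK$ is a sub-Hopf algebroid if and only if $I$ is a normal Hopf ideal.

If $\cK$ is a sub-Hopf algebroid, then $g\mapsto g|_{\cK}$ is a morphism of groupoids which is the identity on objects. An arrow $g$ kills $I=\cH\cK^+$ exactly when $g|_{\cK}=gt\eps|_{\cK}$, that is, when $g|_{\cK}$ is an identity arrow. So $N(R)$ is the kernel of this morphism, and $I$ is a normal Hopf ideal.

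Conversely, let $I$ be a normal Hopf ideal and $x\in\cK=\Psi(I)$. Then
\[
(Sx)(ng)=x\big((g^{-1}n^{-1}g)\,g^{-1}\big)=x(g^{-1})=(Sx)(g).
\]
Hence $S(\cK)\subseteq\cK$, and in particular $s(A)=St(A)\subseteq\cK$. We know that $\Delta(\cK)\subseteq\cK\tA\cH$. Since $S$ is an involution that reverses $\Delta$, the element $\Delta(x)$ also comes from $\cH\tA\cK$. Its image in $\cK\tA(\cH/\cK)$ thus becomes zero in $\cH\tA(\cH/\cK)$, and is zero by purity. So $\Delta(x)\in\cK\tA\cK$.
\end{proof}

\subsection{Counterexamples}
The first example is classical (see \cite{Chi}) and refutes (S1) over every field. The second refutes both (S1) and (S2), and proves Theorem \ref{thmA}.

\begin{example}
Let $A=\K$, let $\cH$ be the coordinate ring of $\mathrm{SL}_2$, and let $I\neq0$ be the ideal of the upper triangular subgroup. Then $\Psi(I)$ is the ring of regular functions on the projective line. So $\Psi(I)=\K=\Psi(0)$, and $\cH\otimes_\K-$ is comonadic by faithfully flat descent.
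\end{example}

\begin{example}\label{ex:klein}
Let $\operatorname{char}\K\ne2$ and $A=\K[u,v]/(u,v)^2$. Let $\Gamma=\{1,\sigma,\tau,\sigma\tau\}$ be the Klein four-group, and let $\cH$ be the algebra of maps $\Gamma\to A$. It is a commutative Hopf algebroid, free of rank $4$ over $A$. The source and the target are both the inclusion of the constants, and
\[
(\Delta f)(g,h)=f(gh),\qquad\eps(f)=f(1),\qquad S=\mathrm{id}.
\]
Consider the ideals
\[
J_1=0,\qquad J_\sigma=\K u,\qquad J_\tau=\K v,\qquad J_{\sigma\tau}=\K(u+v)
\]
of $A$, and put $I=\{f\mid f(g)\in J_g\text{ for all }g\}\neq0$. We have $J_{gh}\subseteq J_g+J_h$ for all $g,h$, and $\cH/I\tA\cH/I=\prod_{g,h}A/(J_g+J_h)$. Hence $I$ is a Hopf ideal. Both $I$ and $0$ are normal, because $s=t$ and $\Gamma$ is abelian.

Since $\cH/I\tA\cH=\prod_{g,h}A/J_g$, a map $f$ lies in $\Psi(I)$ if and only if
\[
f(gh)-f(h)\in J_g\qquad\text{for all }g,h\in\Gamma .
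\]
Take such an $f$, and subtract a constant so that $f(1)=0$. The case $h=1$ gives scalars $\lambda_1,\lambda_2,\lambda_3$ with
\[
f(\sigma)=\lambda_1u,\qquad f(\tau)=\lambda_2v,\qquad f(\sigma\tau)=\lambda_3(u+v).
\]
The three conditions
\[
f(\sigma\tau)-f(\tau)\in\K u,\qquad f(\sigma\tau)-f(\sigma)\in\K v,\qquad f(\tau)-f(\sigma)\in\K(u+v)
\]
give $\lambda_3=\lambda_2$, $\lambda_3=\lambda_1$ and $\lambda_2=-\lambda_1$. Thus $2\lambda_1=0$ and $f=0$, so $\Psi(I)=A=\Psi(0)$.

The extension $A\subseteq\cH$ is free, hence pure, and $\cH\tA-$ is comonadic by faithfully flat descent. So $I$ and $0$ satisfy all the hypotheses of (S1) and (S2), and have the same image under $\Psi$.
\end{example}

\end{document}
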